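\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PE}{{\mathbb{P}E^*}}
\newcommand{\OPE}{\mathcal{O}_{\mathbb{P}E^*}(1)}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\FS}{\omega_{\mathrm{FS}}}
\newcommand{\Lie}[1]{\mathfrak{#1}}
\newcommand{\tbar}{\bar{\mathfrak t}}
\newcommand{\kbar}{\bar{\mathfrak k}}
\newcommand{\DD}{\mathcal D^*\mathcal D}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Extremal metrics on ruled manifolds]{A direct construction of extremal metrics on ruled manifolds}
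\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lu and Seyyedali on extremal metrics on the projectivization of a stable bundle over an extremal K\"ahler manifold. With a suitable choice of unknowns, the equation is a small perturbation of a linear equation whose inverse is bounded uniformly in the adiabatic limit. No sequence of approximate solutions is needed, and no moduli space enters the argument. The proof also shows that two of the three conditions in their definition of relative stability can be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,L)$ be a connected compact polarized manifold of dimension $m$, and let $E\to M$ be a holomorphic vector bundle of rank $r\ge2$. We write $\pi:\PE\to M$ for the bundle of lines in $E^*$, and we usually omit $\pi^*$ on functions and forms. The line bundle $\OPE\otimes\pi^*L^k$ is ample for large $k$, and the question is whether its class contains an extremal metric.

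For a Mumford stable bundle over a cscK base without holomorphic vector fields, Hong \cite{H1,H2} found cscK metrics in these classes. He later allowed vector fields on the base, first under a lifting assumption \cite{H3}, and then under a moment map condition on the orbit of $E$ \cite{H4}. Lu and Seyyedali extended the last result to extremal metrics.

\begin{thm}[{\cite[Theorem 1.1]{LS}}]\label{thm1}
Let $\omega\in2\pi c_1(L)$ be an extremal K\"ahler metric, and define $X_s$ by $\iota_{X_s}\omega=dS(\omega)$. Assume that $E$ is Mumford stable, that $X_s$ has a holomorphic lift to $\PE$, and that $E$ is relatively stable under $\mathrm{Aut}(M)$ (Definition~\ref{stable}). Then $2\pi c_1(\OPE\otimes\pi^*L^k)$ contains an extremal metric for all large $k$.
\end{thm}

The purpose of this article is to give a simpler proof. Let $\mathcal N$ be the space of real functions $f$ for which the vector field $X_f$, defined by $\iota_{X_f}\omega=df$, is holomorphic. These fields form the Lie algebra $\Lie g$ of Hamiltonian Killing fields. Let $\Lie g_E\subset\Lie g$ consist of those $X$ that have a holomorphic lift $\tilde X$ to $\PE$. By \cite{D,UY}, a stable bundle has a Hermitian-Einstein metric $h$, unique up to scale. Write its curvature as $iF_h=\gamma I+iF$ with $\tr F=0$. If $X_s\in\Lie g_E$, we set
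\begin{equation}\label{mu}
\Sigma_E=-\langle\Ric(\omega),\gamma\rangle-\frac{|F|^2}{r+1}-\bar\theta_{X_s},
\qquad \mu(E)=\pi_{\mathcal N}(\Sigma_E).
\end{equation}
Here $\pi_{\mathcal N}$ is the $L^2$ projection, and $\bar\theta_{X_s}$ is the function of mean zero with differential $\iota_{X_s}\gamma$ (see Lemma~\ref{lift}). This $\mu$ is the moment map in the definition of relative stability. Remark~\ref{compare} compares it with the formulas in \cite{LS} and corrects two misprints there. Theorem~\ref{thm1} follows at once from the next statement.

\begin{thm}\label{thm2}
Let $\omega\in2\pi c_1(L)$ be extremal and $E$ Mumford stable. If $X_s$ and $X_{\mu(E)}$ have holomorphic lifts to $\PE$, then $2\pi c_1(\OPE\otimes\pi^*L^k)$ contains an extremal metric for all large $k$.
\end{thm}

As in \cite{H4,Sz,LS}, we first solve the equation up to a finite dimensional error. Fix an abelian subalgebra $\Lie t\subset\Lie g_E$ containing $X_s$. The word \emph{invariant} refers to $\Lie t$ or to its lift. Let $\kbar$ be the space of invariant elements of $\mathcal N$. It contains $\tbar=\{f\in\mathcal N: X_f\in\Lie t\}$. Let $\omega_h\in2\pi c_1(\OPE)$ be the curvature form induced by $h$. For $f\in\kbar$ and an invariant function $\phi$ on $\PE$, put
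\begin{equation}\label{ell}
\ell_\phi(f)=f+k^{-1}\big(\theta_X+\tfrac12(J\tilde X)\phi\big),
\end{equation}
where $X$ is the vector field of the $L^2$ projection of $f$ to $\tbar$, and $d\theta_X=\iota_{\tilde X}\omega_h$. If $f\in\tbar$, then $k\ell_\phi(f)$ is a Hamiltonian of $\tilde X$ with respect to
\[
\Omega=\omega_h+k\omega+\ddb\phi .
\]

\begin{thm}\label{thm3}
Let $\omega$ be extremal, $E$ Mumford stable, and $\Lie t$ as above. For all large $k$ there are a smooth invariant function $\phi$ and an element $b\in\kbar$ such that $\Omega>0$,
\begin{equation}\label{main}
S(\Omega)=r(r-1)+k^{-1}\ell_\phi\big(S(\omega)+k^{-1}b\big),
\end{equation}
and $|b-\mu(E)|\le Ck^{-1}$. In particular, $\Omega$ is extremal if $b\in\tbar$.

Suppose that $\omega$ is replaced by $g_t^*\omega$, where $g_t$ is a smooth family of automorphisms of $M$ commuting with $\Lie t$, with $g_0=\mathrm{id}$ and $t$ in a small closed Euclidean ball. Then $C$ and the lower bound on $k$ can be chosen independent of $t$, and $b$ can be chosen continuous in $t$.
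\end{thm}

The proof in \cite{LS} constructs approximate solutions to arbitrary order, solving three linear equations at each step. The high order compensates for a bound $Ck^3$ on the inverse of the linearized operator, which is taken from Br\"onnle \cite{B}. The same scheme appears in the work of Hong and of Fine \cite{F}, and more recently in that of Dervan and Sektnan \cite{DS} and Ortu and Sektnan \cite{OS}. The last two papers treat more general fibrations or bundles, but assume that the automorphisms of the base lift or are discrete.

Here there is no loss in $k$ to compensate for. We measure the potential by an explicit polynomial in the vertical and horizontal Laplacians. These commute, so the uniform estimate is an elementary inequality between eigenvalues. One explicit quadratic term in the potential removes the only nonlinearity that survives as $k\to\infty$. Theorem~\ref{thm3} then follows from one Taylor expansion and one contraction. Brouwer's theorem removes the finite dimensional error, so we never differentiate the solution with respect to parameters.

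Several ingredients are known. The commutation of the Laplacians goes back to \cite{BB}, and their use in this problem is due to Hong. So is the moment map \cite{H4} (see also \cite{AGG}); we prove the one consequence of it that we need. The expansion of the scalar curvature for $\phi=0$ is \cite[Theorem 3.1]{LS}. We use no result of these papers as an input. We rely only on the Donaldson-Uhlenbeck-Yau theorem and on standard K\"ahler geometry and elliptic theory.

Section 2 fixes the notation and Section 3 contains the linear estimates. The scalar curvature is expanded in Section 4, and Theorem~\ref{thm3} is proved in Section 5. Theorems~\ref{thm2} and~\ref{thm1} are deduced in Section 6.

\section{Preliminaries}

Our conventions are $\Ric(\omega)=-\ddb\log\omega^m$, $S(\omega)=\Lambda_\omega\Ric(\omega)$ and $\Delta=-\Lambda_\omega\ddb\ge0$. On real invariant functions on $M$, the Lichnerowicz operator is
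\begin{equation}\label{lich}
\DD\eta=\Delta^2\eta+\langle\Ric(\omega),\ddb\eta\rangle+\tfrac12(JX_s)\eta .
\end{equation}
It is elliptic and self-adjoint, with kernel $\kbar$ (see \cite[Chapter 4]{Sz2}).

A stable bundle is simple, that is, $H^0(\End_0E)=0$, where $\End_0$ denotes traceless endomorphisms. The Hermitian-Einstein equation says that $\Lambda_\omega F=0$ and that $\gamma$ is harmonic. Its linearization is the Laplacian on Hermitian endomorphisms, whose kernel and cokernel are spanned by $I$. The integral of the trace of the equation holds automatically. Hence, by the implicit function theorem, $h$ can be chosen to vary smoothly under a small smooth variation of $\omega$ in its class.

We recall the standard description of $\PE$. For $A\in\End E_x$, define a function on the fibre by
\[
\Phi_A([z])=\frac{\langle z\circ A,z\rangle_h}{|z|_h^2},\qquad z\in E_x^*\setminus\{0\}.
\]
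The Chern connection splits the tangent bundle of $\PE$ into complex subbundles $V\oplus H$, vertical and horizontal, and
\[
\omega_h=\FS+\beta+\gamma,\qquad \beta=\Phi_{iF}.
\]
Here $\FS$ is the Fubini-Study form on $V$, and $\beta$ is horizontal with $\Lambda_\omega\beta=0$. The Euler sequence gives $\det V=\mathcal O_{\PE}(r)\otimes\det E^*$, so
\begin{equation}\label{euler}
\text{the metric $\FS^{r-1}$ on $\det V$ has curvature form } r(\omega_h-\gamma).
\end{equation}

We identify a $(1,1)$-form with its matrix in a local frame that is adapted to $V\oplus H$ and unitary for $\FS+\omega$. Thus $\langle\chi,\chi'\rangle=\tr(\chi\chi')$. The blocks of $\ddb f$ are denoted by $f_{VV}$, $f_{VH}$, $f_{HV}$, $f_{HH}$, and
\[
\Delta_Vf=-\tr f_{VV},\qquad \Delta_Hf=-\tr f_{HH}.
\]
We write $\bar f$ for the fibrewise mean of a real function $f$. On each fibre, the first positive eigenvalue of $\Delta_V$ is $r$, and its eigenfunctions are the $\Phi_A$ with $A$ traceless. For traceless $A$ and $A'$, the mean of $\Phi_A\Phi_{A'}$ is $\tr(AA')/r(r+1)$. In particular,
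\begin{equation}\label{mean}
\overline{|\beta|^2}=\frac{|F|^2}{r(r+1)},\qquad\text{where } |F|^2=\sum_{a,b}\tr(F_{a\bar b}F_{b\bar a}).
\end{equation}

\begin{lem}\label{spec}
The space $L^2(\PE,\FS^{r-1}\wedge\omega^m)$ has an orthonormal basis of smooth joint eigenfunctions of $\Delta_V$ and $\Delta_H$. Their eigenvalues $\lambda$ and $\nu$ are nonnegative. There is $c>0$ such that, whenever $\lambda\neq0$,
\begin{equation}\label{gap}
\lambda\ge r,\qquad \lambda-r+\nu\ge c(1+\lambda+\nu).
\end{equation}
\end{lem}

\begin{proof}
Let $e_a$ be the horizontal lifts of the holomorphic coordinate fields $\partial_a$ on $M$. Then
\[
\partial\bar\partial f(e_a,\bar e_b)=e_a\bar e_bf-\bar\partial f([e_a,\bar e_b]).
\]
The bracket is, up to sign, the vertical field induced by $F_{a\bar b}$. Since $\Lambda_\omega F=0$, we get $\Delta_H=-g^{a\bar b}e_a\bar e_b$. In a unitary trivialization, $e_a-\partial_a$ is a combination of Killing fields of $\mathbb P^{r-1}$ whose coefficients are functions on the base. Therefore $\Delta_H$ commutes with $\Delta_V$. Integration by parts shows that it is symmetric, with quadratic form $\int g^{a\bar b}(e_af)(\bar e_bf)$ on real functions. The basis is obtained by diagonalizing $\Delta_V$ on the eigenspaces of the elliptic operator $\Delta_V+\Delta_H$.

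An eigenfunction with $(\lambda,\nu)=(r,0)$ would be $\Phi_A$ with $A$ traceless and parallel. Since $E$ is simple, there is none. So $\lambda+\nu>r$ whenever $\lambda\ne0$, and \eqref{gap} follows because the spectrum of $\Delta_V+\Delta_H$ is discrete.
\end{proof}

For a real function $u$, let $u_1=\Phi_A$ be its component in $\ker(\Delta_V-r)$, and put
\[
q(u)=\tfrac12\big(\Phi_{A^2}-\Phi_A^2\big)=\tfrac12|\partial_Vu_1|^2 .
\]
This is the quadratic term mentioned in the introduction.

\begin{lem}\label{quad}
We have $(\Delta_V-r)q(u)=-\frac12|(u_1)_{VV}|^2$.
\end{lem}

\begin{proof}
On a fibre, let $\varphi_\tau=\log\Phi_{\exp\tau A}=\tau u_1+\tau^2q(u)+O(\tau^3)$. The form $\FS+\ddb\varphi_\tau$ is the pullback of $\FS$ by a linear map of determinant one. Hence
\[
\log\det\big(I+(\varphi_\tau)_{VV}\big)=-r\varphi_\tau .
\]
Now compare the coefficients of $\tau^2$.
\end{proof}

\begin{lem}\label{lift}
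Let $X\in\Lie g$.
\begin{enumerate}
\item If $X\in\Lie g_E$, its lift $\tilde X$ is unique and preserves $\omega_h$ and $\gamma$. There is a unique function $\theta_X$ with $d\theta_X=\iota_{\tilde X}\omega_h$ and $\int_M\bar\theta_X\,\omega^m=0$. It satisfies $d\bar\theta_X=\iota_X\gamma$, and it is invariant if $X\in\Lie t$.
\item If $\iota_{X^{1,0}}F=\bar\partial A$ for a section $A$ of $\End_0E$, then $X\in\Lie g_E$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Two lifts differ by an element of $H^0(\End_0E)=0$. The flow of $X$ is isometric, so it fixes the harmonic form $\gamma$. An automorphism of $\PE$ covering an isometry $g$ comes from an isomorphism $g^*E\cong E\otimes L'$, with $L'$ a line bundle. By uniqueness of Hermitian-Einstein metrics, this isomorphism is conformal on each fibre. So the flow of $\tilde X$ preserves the metric on $V$, and by \eqref{euler} it preserves $\omega_h$.

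Thus $\tilde X$ is a Killing field of $\omega_h+k\omega$ for large $k$. It is tangent to the fibre over a zero of $X$, and so it vanishes somewhere. A Killing field with a zero on a compact K\"ahler manifold is Hamiltonian \cite{LeS}, which gives $\theta_X$. Integrating $r\,d(\theta_X\omega_h^{r-1})=\iota_{\tilde X}\omega_h^r$ over the fibres gives $d\bar\theta_X=\iota_X\gamma$. If $X,X'\in\Lie t$, their lifts commute by uniqueness. Then $\tilde X'\theta_X$ is constant, and it vanishes at a maximum of $\theta_X$.

(2) In a holomorphic frame, $F=\bar\partial\vartheta$, where $\vartheta$ is the traceless part of the connection matrix. The hypothesis says that $\vartheta(X^{1,0})+A$ is holomorphic. So the operator $\nabla_{X^{1,0}}+A$ has holomorphic coefficients modulo scalar matrices, and the vector field it induces on $\PE$ is holomorphic.
\end{proof}

By (1), the lift of $\Lie t$ preserves $H$, $\FS$ and $\beta$. Hence $\Delta_V$, $\Delta_H$, $q$ and the fibrewise mean all preserve invariance.

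\section{Uniform estimates}

Put $\e=1/k\le1$. From now on all constants are independent of $k$. Define
\[
\Delta_\e=\Delta_V+\e\Delta_H,\qquad Q=k(\Delta_V-r)+\Delta_H,\qquad P=\Delta_\e Q+r\Delta_H .
\]
Let $l\ge2(m+r)$ be an even integer, and let $\|\cdot\|_l$ be the norm of the Sobolev space $L^2_l$ for a \emph{fixed} metric. By ellipticity,
\begin{equation}\label{sob}
\|f\|_l\asymp\|(1+\Delta_V+\Delta_H)^{l/2}f\|_{L^2}.
\end{equation}
So an inequality between nonnegative functions of $(\lambda,\nu)$ gives an estimate in $\|\cdot\|_l$ between the corresponding operators. We also use the norm
\[
\|f\|_{l,\e}=\|(1+\Delta_\e)f\|_l .
\]

\begin{lem}\label{norms}
Let $\nabla_V$ denote differentiation along the fibres. Then
\begin{equation}\label{equiv}
\|f\|_{l,\e}\asymp\sum_{j=0}^2\|\nabla_V^jf\|_l+\e\|f\|_{l+2},\qquad
\|fg\|_{l,\e}\le C\|f\|_{l,\e}\|g\|_{l,\e}.
\end{equation}
If $D$ is a fixed differential operator of order at most two, then $\|Df\|_{l,\e}\le C\|f\|_{l+2,\e}$. If $D$ involves only vertical derivatives, then $\|Df\|_{l,\e}\le C\|(1+\Delta_V)f\|_{l,\e}$.
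\end{lem}

\begin{proof}
Since $1+\lambda+\e\nu\asymp1+\lambda+\e(1+\lambda+\nu)$, we have
\begin{equation}\label{equiv2}
\|f\|_{l,\e}\asymp\|(1+\Delta_V)f\|_l+\e\|f\|_{l+2}.
\end{equation}
In a unitary trivialization, $\Delta_V$ commutes with derivatives in the base coordinates. Apply the elliptic estimate on $\mathbb P^{r-1}$ to these derivatives of $f$, and integrate over the base. For every vertical operator $D$ of order at most $2j$, this gives
\begin{equation}\label{vert}
\|Df\|_l\le C\|(1+\Delta_V)^jf\|_l .
\end{equation}
The equivalence in \eqref{equiv} and the last assertion follow from \eqref{equiv2} and \eqref{vert}. The other two assertions follow from that equivalence and the Leibniz rule. For products we use that $L^2_l$ is an algebra, together with Moser's inequality
\[
\|fg\|_{l+2}\le C\big(\|f\|_{l+2}\|g\|_{L^\infty}+\|f\|_{L^\infty}\|g\|_{l+2}\big).\qedhere
\]
\end{proof}

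\begin{prop}\label{linear}
On functions of fibrewise mean zero, $P:L^2_{l+4}\to L^2_l$ is bijective, and
\[
\|u\|_{l+2,\e}+\|u_1\|_{l+2,\e}+\|Qu\|_{l,\e}+k\|(1+\Delta_V)(u-u_1)\|_{l,\e}\le C\|Pu\|_l .
\]
\end{prop}

\begin{proof}
These functions are spanned by the eigenfunctions with $\lambda\ge r$. The eigenvalue of $Q$ is $\kappa=k(\lambda-r)+\nu$, and that of $P$ is
\[
(\lambda+\e\nu)\kappa+r\nu\ \ge\ \tfrac12(1+\lambda+\e\nu)\,\kappa .
\]
By \eqref{gap}, $\kappa\ge c(1+\lambda+\nu)$. If $\lambda>r$, then also $\kappa\ge c'k(1+\lambda)$, because the spectrum of $\mathbb P^{r-1}$ is discrete. Now use \eqref{sob}.
\end{proof}

\section{Scalar curvature}

In this section we show that \eqref{main} is linear up to an error of order $\e$. Fix $l$. Let $\mathcal B$ be the Banach space of triples $x=(\eta,u,b)$, where $\eta\in L^2_{l+4}(M)$ and $u\in L^2_{l+4}(\PE)$ are real and invariant, $\bar u=0$, and $b\in\kbar$. Its norm is
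\[
\|x\|=\|\eta\|_{l+4}+\|Pu\|_l+|b| .
\]
To $x$ we attach the invariant potential
\begin{equation}\label{ansatz}
\phi=\eta+\e u+\e^2q(u).
\end{equation}

A quantity depending on $x$ and $\e$ is called $O(\e^j)$ if the following holds: on each ball $\|x\|\le R$, and for $\e$ small in terms of $R$, both its size and its Lipschitz constant in $x$ are at most $C_R\e^j$ in the norm $\|\cdot\|_l$. We write $O_*(\e^j)$ if the same holds in the stronger norm $\|\cdot\|_{l,\e}$. Tensors are measured by their entries in finitely many fixed local frames. Both norms are algebra norms with uniform constants. Hence these symbols can be multiplied, and small terms can be substituted in convergent power series, in the usual way.

\begin{thm}\label{expand}
On each ball in $\mathcal B$, the form $\Omega=\omega_h+k\omega+\ddb\phi$ is positive for large $k$, and
\begin{equation}\label{exp}
k^2\Big(S(\Omega)-r(r-1)-\e\,\ell_\phi\big(S(\omega)+\e b\big)\Big)=\Gamma-\mathcal Lx+\mathcal R(x),
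\end{equation}
where $\mathcal R=O(\e)$ and
\begin{align*}
\mathcal Lx&=\DD\eta+b+Pu+2r\langle\ddb\eta,\beta\rangle,\\
\Gamma&=-\langle\Ric(\omega),\gamma\rangle-\langle\Ric(\omega)+2r\gamma,\beta\rangle-(r+\tfrac12\Delta_V)|\beta|^2-\theta_{X_s}.
\end{align*}
Moreover, $\bar\Gamma=\Sigma_E$.
\end{thm}

\begin{proof}
Put $v=u+\e q(u)$, $\alpha=\gamma+\ddb\eta$ and $\omega'=\omega+\e\alpha$, so that
\[
\Omega=(\FS+k\omega')+\beta+\e\,\ddb v .
\]
The entries of the endomorphism $A$ with $u_1=\Phi_A$ are fibre integrals of $u_1$ against fixed smooth functions. So Proposition~\ref{linear} and Lemma~\ref{norms} show that $u$ and $q(u)$ are uniformly bounded and Lipschitz in $\|\cdot\|_{l+2,\e}$ on each ball. They also give
\begin{equation}\label{input}
\alpha,\ \ddb u,\ \ddb q(u),\ Qu=O_*(1),\qquad v_{VV}=(u_1)_{VV}+O_*(\e).
\end{equation}
As matrices, $\Omega=(\FS+k\omega')(I+\e N)$, where
\[
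N=\begin{pmatrix}v_{VV}&v_{VH}\\ \e\,\omega'^{-1}v_{HV}&\omega'^{-1}(\beta+\e v_{HH})\end{pmatrix}
=\begin{pmatrix}v_{VV}&O_*(1)\\ O_*(\e)&\beta+\e(u_{HH}-\alpha\beta)+O_*(\e^2)\end{pmatrix}.
\]
Since $N=O_*(1)$, we have $\Omega>0$ for small $\e$. The geometric series gives
\begin{equation}\label{inverse}
\Omega^{-1}=\begin{pmatrix}I+O(\e)&O(\e^2)\\O(\e^2)&\e W\omega'^{-1}\end{pmatrix},\quad
W=I-\e\beta+\e^2(\alpha\beta-u_{HH}+\beta^2)+O(\e^3).
\end{equation}

Set $\rho=\log\det(I+\e N)+r\e v$. By \eqref{euler}, we have the exact formula
\begin{equation}\label{ricci}
\Ric(\Omega)=r(\Omega-k\omega')+\Ric(\omega')-\ddb\rho .
\end{equation}
We take the trace of each of the three terms with respect to $\Omega$. Since $\tr\beta=0$, \eqref{inverse} gives
\begin{align}
r\Lambda_\Omega(\Omega-k\omega')&=r(m+r-1-\tr W)\notag\\
&=r(r-1)-r\e^2\big(\langle\alpha,\beta\rangle+\Delta_Hu+|\beta|^2\big)+O(\e^3),\label{t1}\\
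\Lambda_\Omega\Ric(\omega')&=\e S(\omega')-\e^2\langle\Ric(\omega),\beta\rangle+O(\e^3).\label{t2}
\end{align}
For the third term, use $\log\det(I+\e N)=\e\tr N-\frac12\e^2\tr N^2+O_*(\e^3)$. This yields
\begin{align*}
\rho&=-\e(\Delta_V-r)v-\e^2\big(\Delta_Hu+\langle\alpha,\beta\rangle+\tfrac12|v_{VV}|^2+\tfrac12|\beta|^2\big)+O_*(\e^3)\\
&=-\e^2\big(Qu+\langle\alpha,\beta\rangle+\tfrac12|\beta|^2\big)+O_*(\e^3),
\end{align*}
because $(\Delta_V-r)q(u)+\frac12|v_{VV}|^2=O_*(\e)$ by Lemma~\ref{quad} and \eqref{input}. In particular, $\rho=O_*(\e^2)$. By \eqref{equiv}, it follows that $\rho_{VV}=O(\e^2)$ and $\ddb\rho=O(\e)$. So \eqref{inverse} gives $-\Lambda_\Omega\ddb\rho=\Delta_\e\rho+O(\e^3)$.

The operator $\Delta_\e$ takes $O_*(\e^3)$ to $O(\e^3)$. Also $\Delta_V\langle\alpha,\beta\rangle=r\langle\alpha,\beta\rangle$, and $\Delta_H\langle\alpha,\beta\rangle=O(1)$ since $\|\eta\|_{l+4}\le\|x\|$. Therefore
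\begin{equation}\label{t3}
-\Lambda_\Omega\ddb\rho=-\e^2\big(\Delta_\e Qu+r\langle\alpha,\beta\rangle+\tfrac12\Delta_V|\beta|^2\big)+O(\e^3).
\end{equation}
Adding \eqref{t1}, \eqref{t2} and \eqref{t3}, we obtain
\begin{align*}
S(\Omega)={}&r(r-1)+\e S(\omega')\\
&-\e^2\Big(Pu+\langle\Ric(\omega)+2r\alpha,\beta\rangle+(r+\tfrac12\Delta_V)|\beta|^2\Big)+O(\e^3).
\end{align*}

On the base, $S(\omega')=S(\omega)+\e(\Delta\Lambda_\omega\alpha-\langle\Ric(\omega),\alpha\rangle)+O(\e^2)$, and $\Lambda_\omega\gamma$ is constant. So \eqref{lich} and \eqref{ell} give
\begin{align*}
S(\omega')&=S(\omega)+\e\big(\tfrac12(JX_s)\eta-\DD\eta-\langle\Ric(\omega),\gamma\rangle\big)+O(\e^2),\\
\ell_\phi(S(\omega)+\e b)&=S(\omega)+\e\big(\tfrac12(JX_s)\eta+b+\theta_{X_s}\big)+O(\e^2).
\end{align*}
This proves \eqref{exp}. The identity $\bar\Gamma=\Sigma_E$ follows from \eqref{mean}, since the entries of $\beta$ have fibrewise mean zero.
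\end{proof}

\section{Proof of Theorem \ref{thm3}}

Let $\mathcal Y$ be the space of real invariant functions in $L^2_l(\PE)$.

\begin{lem}\label{inv}
The operator $\mathcal L:\mathcal B\to\mathcal Y$ is bijective, and $\|\mathcal L^{-1}\|\le C$. The last component of $\mathcal L^{-1}y$ is $b=\pi_{\mathcal N}(\bar y)$.
\end{lem}

\begin{proof}
Taking fibrewise means splits the equation $\mathcal Lx=y$ into
\[
\DD\eta+b=\bar y,\qquad Pu=y-\bar y-2r\langle\ddb\eta,\beta\rangle .
\]
The first equation does not involve $k$. It determines $b=\pi_{\mathcal N}(\bar y)\in\kbar$, and it determines $\eta$ modulo $\kbar$. We normalize $\eta$ to be orthogonal to $\kbar$; in this lemma and below, $\mathcal B$ is understood to be restricted to such $\eta$. Then $\|\eta\|_{l+4}+|b|\le C\|y\|_l$. By Proposition~\ref{linear}, the second equation has a unique solution $u$, which is therefore invariant. It satisfies $\|Pu\|_l\le C\|y\|_l$.
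\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Put $x=\mathcal L^{-1}y$. By Theorem~\ref{expand}, equation \eqref{main} becomes
\begin{equation}\label{fix}
y=\Gamma+\mathcal R(\mathcal L^{-1}y).
\end{equation}
Fix $R\ge\|\Gamma\|_l+1$. On the ball $\|y\|_l\le R$, the last term has size and Lipschitz constant at most $C\e$. So for large $k$ the right side is a contraction of this ball. Its fixed point satisfies $\|y-\Gamma\|_l\le C\e$, and hence
\[
|b-\mu(E)|=|\pi_{\mathcal N}(\bar y-\bar\Gamma)|\le C\e .
\]

The potential $\phi$ lies in $L^2_{l+4}\subset C^{4,1/2}$, and the usual bootstrap makes it smooth. Indeed, suppose that $\phi\in C^{j,1/2}$ with $j\ge4$. In holomorphic coordinates, \eqref{main} is a linear elliptic equation of second order for $\log\det\Omega$, with coefficients and right side in $C^{j-2,1/2}$. So $\log\det\Omega\in C^{j,1/2}$. Differentiating this Monge-Amp\`ere expression and applying Schauder theory again gives $\phi\in C^{j+1,1/2}$.

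Finally, consider the family $g_t^*\omega$, with a smooth family of Hermitian-Einstein metrics. The field $X_s$, the lift of $\Lie t$ and the space $\mathcal Y$ do not depend on $t$, while $\tbar$ and $\kbar$ are pulled back by $g_t$. Our constants depend only on smooth bounds for the metrics and on two spectral gaps. The gap of $\DD$ is unchanged by pullback. The gap in \eqref{gap} is determined by the minimum of the Rayleigh quotient of $\Delta_V+\Delta_H$ on functions of fibrewise mean zero, which is continuous in $t$. So the constants, including $R$, can be chosen uniformly.

For fixed $k$, the operators $\DD$ and $P$ form smooth families of self-adjoint elliptic operators with kernels of constant dimension. (The eigenvalue of $P$ at $\lambda=0$ is $\e\nu^2$, so its kernel on all functions consists of the constants.) Their Green operators are thus continuous in $t$, and so is the right side of \eqref{fix}. The fixed point of a continuous family of uniform contractions is continuous. Hence $b$ is continuous in $t$.
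\end{proof}

\section{The moment map and proof of Theorem \ref{thm1}}

It remains to move $b$ into $\tbar$. We keep $E$ fixed and move $\omega$ by automorphisms of $M$. Let $\Lie t$ now be a \emph{maximal} abelian subalgebra of $\Lie g_E$ containing $X_s$, and let $\Lie p$ be the $L^2$ orthogonal complement of $\tbar$ in $\kbar$. For $f\in\Lie p$, the field $X_f$ commutes with $\Lie t$. By maximality,
\begin{equation}\label{nolift}
X_f\notin\Lie g_E\qquad\text{for all } f\in\Lie p\setminus\{0\}.
\end{equation}

Let $g_f$ be the time one flow of $JX_f$. It commutes with $\Lie t$. For small $f\in\Lie p$, let $\Sigma_f$ be the function $\Sigma_E$ of \eqref{mu} computed from the extremal metric $g_f^*\omega$. Define a smooth map near $0\in\Lie p$ by
\[
\sigma(f)=\pi_{\Lie p}\big((g_f^{-1})^*\Sigma_f\big)\in\Lie p,
\]
where $\pi_{\Lie p}$ is the $L^2$ projection. The next proposition is the part of Hong's moment map picture \cite{H4} that we need.

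\begin{prop}\label{moment}
For every nonzero $f\in\Lie p$, we have $\langle d\sigma_0(f),f\rangle_{L^2}<0$.
\end{prop}

\begin{proof}
If $m=1$, then $F=0$, and $\Lie p=0$ by Lemma~\ref{lift}(2) and \eqref{nolift}. So let $m\ge2$. Write $X=X_f$, $\omega_\tau=g_{\tau f}^*\omega$ and $\omega^{[j]}=\omega^j/j!$. Let $h_\tau$ be the Hermitian-Einstein metric for $\omega_\tau$, with traceless curvature $F_\tau$.

The harmonic form $\gamma$ for $\omega_\tau$ is $g_{\tau f}^*\gamma$. So the first and last terms of $\Sigma_{\tau f}$ are the pullbacks of those of $\Sigma_0$, and they do not contribute to $d\sigma_0$. Since $F_\tau$ is primitive, $|F_\tau|^2\omega_\tau^{[m]}=\tr(F_\tau\wedge F_\tau)\wedge\omega_\tau^{[m-2]}$. It therefore suffices to show that $\mathcal I'(0)>0$, where
\[
\mathcal I(\tau)=\int_Mf\,g_{-\tau f}^*\tr(F_\tau\wedge F_\tau)\wedge\omega^{[m-2]}.
\]

Let $D=\partial+\bar\partial$ be the Chern connection on $\End E$. Let $U$ be the traceless part of the Hermitian endomorphism $h^{-1}\dot h$, so that $\dot F=D\partial U$. Put
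\[
a=\partial U-\iota_{JX}F,\qquad c=\iota_XF,\qquad B(a_1,a_2)=\int_M\tr(a_1\wedge a_2)\wedge\omega^{[m-1]}.
\]
The form $B$ is skew-symmetric. By the Bianchi identity and Stokes' theorem,
\begin{align*}
\mathcal I'(0)&=2\int_Mf\,d\tr(a\wedge F)\wedge\omega^{[m-2]}\\
&=-2\int_M\iota_X\omega^{[m-1]}\wedge\tr(a\wedge F)=-2B(a,c).
\end{align*}
For the last step, contract $X$ into the vanishing $(2m+1)$-form $\omega^{[m-1]}\wedge\tr(a\wedge F)$, and use $F\wedge\omega^{m-1}=0$.

For any vector field $Z$, applying $D\iota_Z$ to $F\wedge\omega^{m-1}=0$ gives
\[
D(\iota_ZF)\wedge\omega^{m-1}+F\wedge d\iota_Z\omega^{m-1}=0 .
\]
With $Z=X$, this says that $Dc\wedge\omega^{m-1}=0$. With $Z=JX$, subtract it from the derivative of $F_\tau\wedge\omega_\tau^{m-1}=0$ to get $Da\wedge\omega^{m-1}=0$. Hence $B(a,DU)=B(DU,c)=0$.

Now let $e=c-\frac i2DU$, a $1$-form with skew-Hermitian values. Since $F$ has type $(1,1)$, we have $\iota_{JX}F=i(c^{0,1}-c^{1,0})$, and so $a-\frac12DU=i(e^{1,0}-e^{0,1})$. Using $e^{0,1}=-(e^{1,0})^*$, we find
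\[
\mathcal I'(0)=-2B\big(a-\tfrac12DU,\,e\big)=-4iB(e^{1,0},e^{0,1})=4\|e^{1,0}\|_{L^2}^2 .
\]
If this vanished, we would have $e=0$, and so $\iota_{X^{1,0}}F=\bar\partial(\frac i2U)$. By Lemma~\ref{lift}(2), this contradicts \eqref{nolift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Isometries preserve $S(\omega)$, so $X_s$ is central in $\Lie g$. We may therefore choose the maximal abelian subalgebra $\Lie t\subset\Lie g_E$ to contain both $X_s$ and $X_{\mu(E)}$. Then $\sigma(0)=0$. If $\Lie p=0$, Theorem~\ref{thm3} already gives extremal metrics.

Otherwise, Proposition~\ref{moment} gives a small $\delta>0$ such that $\langle\sigma(f),f\rangle<0$ on the sphere $|f|=\delta$ in $\Lie p$. Apply Theorem~\ref{thm3} to the family $g_f^*\omega$ with $|f|\le\delta$, and call the resulting elements $b_{k,f}\in g_f^*\kbar$. The maps
\[
\sigma_k(f)=\pi_{\Lie p}\big((g_f^{-1})^*b_{k,f}\big)
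\]
are continuous and converge uniformly to $\sigma$. So for large $k$ they satisfy $\langle\sigma_k(f),f\rangle<0$ on the sphere. By Brouwer's theorem, $\sigma_k$ has a zero $f$ in the ball. There $b_{k,f}\in g_f^*\tbar$, so the corresponding metric $\Omega$ is extremal. Its class is $[\omega_h]+k[\omega]$.
\end{proof}

We finally recall the hypothesis of Theorem~\ref{thm1} from \cite[Section 6]{LS}. Let $T$ be a maximal torus in the group of Hamiltonian isometries that lift to $\PE$, and let $\Lie t$ be its Lie algebra.

\begin{definition}\label{stable}
The bundle $E$ is \emph{relatively stable} if its orbit contains a bundle $E_\infty=g^*E$, with $g\in\mathrm{Aut}_0(M)$ and with $T$ lifting to $\mathbb PE_\infty^*$, such that
\begin{enumerate}
\item $\mu(E_\infty)\in\tbar$;
\item $E_\infty$ is a smooth point of the moduli space of Hermitian-Einstein connections;
\item the derivative of $\mu$ at $E_\infty$ maps onto $\kbar/\tbar$.
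\end{enumerate}
\end{definition}

\begin{rem}\label{compare}
That $T$ lifts to $\mathbb PE^*_\infty$ is left implicit in \cite{LS}. It is what makes $\mu$ take values in $\kbar$, and it is used there when their Theorem 1.2 is applied to $E_\infty$. It is automatic if $g$ commutes with $T$.

In the proof of the main theorem of \cite{LS}, as here, $\mu$ is the coefficient of $k^{-2}$ in the finite dimensional error, up to an irrelevant overall sign. In their notation, $2\Lambda^2(\chi\wedge\chi')=\Lambda\chi\,\Lambda\chi'-\langle\chi,\chi'\rangle$ and $\bar\theta_{X_s}=\frac1r\tr u_{X_s}$. So \eqref{mu} reads
\begin{align*}
\Sigma_E={}&\tfrac2r\Lambda^2(\Ric(\omega)\wedge\tr iF_h)-\tfrac2{r(r+1)}\Lambda^2(\tr iF_h\wedge\tr iF_h)\\
&+\tfrac2{r+1}\Lambda^2\tr(iF_h\wedge iF_h)-(\Lambda\gamma)S(\omega)-\tfrac1r\tr u_{X_s}.
\end{align*}
This is their expression once two misprints in the arXiv version are corrected. The factor $\frac2{r+1}$ appears in their Theorem 1.2 but is omitted in their Section 6. The last term is printed with a plus sign, although the computation in their Section 4 subtracts it, as does Theorem~\ref{expand}.
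\end{rem}

\begin{proof}[Proof of Theorem \ref{thm1}]
The field $X_s$ is central in $\Lie g$ and lies in $\Lie g_E$, so it lies in $\Lie t$. By condition (1), so does $X_{\mu(E_\infty)}$. Hence both fields lift to $\mathbb PE_\infty^*$. Since $g$ acts trivially on cohomology, $E_\infty$ is Mumford stable, and Theorem~\ref{thm2} applies to it. The biholomorphism $\mathbb PE_\infty^*\to\PE$ covering $g$ identifies the classes $c_1(\mathcal O(1))+kc_1(L)$ on the two sides, and it carries extremal metrics to extremal metrics.
\end{proof}

Conditions (2) and (3) of Definition~\ref{stable} were not used.

\end{document}
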